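\documentclass[12pt]{article}
\usepackage[a4paper,hmargin=2cm,vmargin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\D}{\mathcal D}
\newcommand{\OO}{\mathcal O}
\newcommand{\dd}{\mathrm d}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\title{Log-concavity and acceleration of the Fisher-KPP front}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Started from a step, the solution of the Fisher-KPP equation gives the law of
the maximum $M_t$ of a binary branching Brownian motion. This law is very well
understood as $t\to\infty$, but little is known about it at a given time. We
prove that $M_t$ has a strictly log-concave, hence unimodal, density for every
$t>0$. We also prove that the front accelerates at every time: the velocity of
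the median increases strictly from $0$ to $2$, and the quantile of order $u$
is a convex function of time if and only if $u\le1/2$. Unimodality is not a
general feature of Fisher-KPP fronts, and we show that it fails when particles
have many children. The proofs rest on differential inequalities for the
velocity of the level lines, which become equalities for travelling waves.
\end{abstract}

\section{Introduction}

When a stable state invades an unstable one, the two are separated by a front,
whose shape and motion matter in population dynamics, in statistical physics
and in probability; see the review \cite{vS03}. The oldest example is the
problem of Fisher \cite{Fis37} and of Kolmogorov, Petrovsky and Piskunov
\cite{KPP37}, which we consider with a step initial condition:
\begin{equation}\label{FKPP}
\partial_t h=\partial_x^2h+h-h^2,\qquad h(x,0)=\mathbf 1_{\{x<0\}}.
\end{equation}
McKean \cite{McK75} showed that $h(x,t)=\PP(M_t>x)$. Here $M_t$ is the
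rightmost position in a branching Brownian motion started from the origin, in
which particles diffuse with variance $2t$ and split in two at rate~$1$. We
write
\begin{equation}
p=-\partial_xh,\qquad \rho=\frac ph
\end{equation}
for the density and the hazard rate of $M_t$. For $u\in(0,1)$, the quantile
$X_u(t)$ is defined by $h(X_u(t),t)=1-u$, and the position of the front is the
median $\mu_t=X_{1/2}(t)$.

The large time behaviour is known in great detail. By \cite{KPP37},
$\mu_t/t\to2$ and $h(\mu_t+z,t)$ converges uniformly to the critical
travelling wave $\omega(z)$, which satisfies
\begin{equation}\label{wave}
\omega''+2\omega'+\omega-\omega^2=0,\qquad
\frac{\omega'(z)}{\omega(z)}\to-1\quad\text{as $z\to\infty$}.
\end{equation}
Furthermore, for some constant $a$,
\begin{equation}\label{position}
\mu_t=2t-\frac32\log t+a-\frac{3\sqrt\pi}{\sqrt t}+\OO\Big(\frac{\log t}t\Big).
\end{equation}
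The first three terms are due to Bramson \cite{Bra83}. The fourth was
predicted in \cite{EvS00} and proved in \cite{NRR19}, and the expansion is
continued in \cite{Gra19}.

Two classical properties hold at all times. The first is the stretching
property of \cite{KPP37}: the slope $p(X_u(t),t)$ at a given level decreases
with~$t$. The second is that $x\mapsto h(x,t)$ is log-concave, which follows
from the method of Brascamp and Lieb \cite{BL76}, as extended by Lions
\cite{Lio81}. Recent work on the log-concavity of solutions of semilinear
equations includes \cite{IST22} and, for the Fisher-KPP equation in several
dimensions, \cite{LZ26}.

These results leave open two basic questions, each of which involves one more
derivative.
\begin{itemize}
\item \emph{Is the density of $M_t$ log-concave, or at least unimodal?} In
other words, does the front have a single inflection point? The best result we
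know of concerns $t=\infty$. An, Henderson and Ryzhik
\cite[Proposition~2.2]{AHR23} proved that $-\omega'$ is a concave function of
$\omega$, which means that the limiting density is log-concave.
\item \emph{Does the velocity $\dot\mu_t$ of the front increase with time?}
Differentiating \eqref{position} formally suggests that it does for large $t$.
The mean position $\EE[M_t]$ does accelerate, because its derivative
$\int\dd x\,h(1-h)$ increases as the front stretches, but this argument gives
nothing for an individual level.
\end{itemize}
We have not seen these questions recorded as formal conjectures, and we know
of no earlier answer, even for unimodality. The two main results of this paper
answer them.

\begin{thm}\label{thm1}
For every $t>0$, the density of $M_t$ is strictly log-concave. More precisely,
\begin{equation}\label{logconc}
\partial_x^2\log p<\partial_x^2\log h<0\qquad\text{for all $x\in\R$ and $t>0$},
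\end{equation}
so that the hazard rate $\rho$ is both increasing and strictly log-concave.
\end{thm}

\begin{thm}\label{thm2}
If $0<u\le\frac12$, then $\ddot X_u(t)>0$ for all $t>0$. In particular,
$\dot\mu_t$ increases strictly from $0$ to $2$ as $t$ goes from $0$ to
$\infty$. If $\frac12<u<1$, then $X_u$ is not convex on $(0,\infty)$, although
$\ddot X_u(t)>0$ for $t$ large enough.
\end{thm}

The stretching property holds for any smooth reaction term vanishing at $0$
and $1$. Theorem~\ref{thm1} is of a different nature. If each particle splits
into $n$ particles, the reaction term becomes $1-h-(1-h)^n$. It is still
concave and of Fisher-KPP type, and yet:

\begin{prop}\label{propn}
For $n$ large enough, the maximum at time $1$ of the $n$-ary branching
Brownian motion is not unimodal.
\end{prop}

Both theorems come from a study of the velocity
$c(x,t)=-\partial_th/\partial_xh$ of the level line passing through $(x,t)$.

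\begin{prop}[Velocity inequalities]\label{propc}
For the solution of \eqref{FKPP}, one has for all $x\in\R$ and $t>0$
\begin{equation}\label{velocity}
\partial_xc>0,\qquad \partial_x\big(\rho\,\partial_xc\big)>0,\qquad
p\,\partial_x^2c+h(1-h)\,\partial_xc>0 .
\end{equation}
\end{prop}

The first inequality is the stretching property, and the other two are new.
All three are equalities for a travelling wave, where $c$ is constant. We prove
them by applying the maximum principle to combinations of logarithmic
derivatives. This is the approach of Li and Yau \cite{LY86}, which was used in
\cite{CLPW17} to get Harnack inequalities for the Fisher-KPP equation. What is
specific here is that our inequalities are propagated in groups. The second one
is proved together with \eqref{logconc} and an auxiliary inequality, and the
third one together with another auxiliary inequality.

The third inequality implies that every level line on the left of the
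inflection point accelerates. To reach the median, we need one more fact.

\begin{prop}\label{propskew}
For all $t>0$ and $u\in[\frac12,1)$, one has
$p(X_u(t),t)\ge p(X_{1-u}(t),t)$. Consequently, the law of $M_t$ satisfies
$\text{mean}\le\text{median}\le\text{mode}$.
\end{prop}

Here is the plan. Section~\ref{sec:c} contains the algebraic identities on
which everything rests. Section~\ref{sec:lem} deals with small times and large
$|x|$, where $p$ is nearly Gaussian. Theorem~\ref{thm1} and
Proposition~\ref{propc} are proved in Section~\ref{sec:ineq},
Proposition~\ref{propskew} and Theorem~\ref{thm2} in
Section~\ref{sec:median}, and Proposition~\ref{propn} in Section~\ref{sec:n}.
One estimate is postponed to Appendix~\ref{app}.

\section{The velocity \texorpdfstring{$c(x,t)$}{c(x,t)}}\label{sec:c}

For functions of $(x,t)$, a prime denotes $\partial_x$. The distribution
function $v=1-h$ and the density $p=v'$ are smooth and positive for $t>0$, and
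\begin{equation}\label{eqv}
\partial_tv=v''-vh,\qquad \partial_tp=p''+(2v-1)p .
\end{equation}
We use the following notation throughout:
\begin{equation}\label{notation}
\ell=\frac{p'}p,\qquad m=-\ell',\qquad A=\frac{\rho'}\rho=\ell+\rho,\qquad
y=\frac{vh}p,\qquad k=y',\qquad \gamma=c' .
\end{equation}
Then $y>0$, $\rho y=v$ and
\begin{equation}\label{alg}
c=y-\ell,\qquad \gamma=m+k,\qquad k=1-2v-y\ell=h-yA,\qquad k'=ym-k\ell-2p .
\end{equation}
The natural parabolic operator is
\begin{equation}
\D=\partial_t-\partial_x^2-2\ell\,\partial_x ,
\end{equation}
which obeys the two rules
\begin{equation}\label{rules}
\D(fg)=f\,\D g+g\,\D f-2f'g',\qquad \D(f')=(\D f)'-2mf' .
\end{equation}
The functions $\partial_tv$ and $p$ solve the same linear equation, so their
ratio $c=-\partial_tv/p$ satisfies $\D c=0$. Differentiating
$\partial_t\log p=\ell'+\ell^2+2v-1$ and $\partial_t\log h=-\rho'+\rho^2+v$
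gives $\D\ell=2p$ and $\D\rho=-2\rho A^2-p$. With \eqref{eqv} and
\eqref{rules}, we get
\begin{equation}\label{table}
\begin{aligned}
\D\ell=\D y&=2p,&\quad \D A&=p-2\rho A^2,&\quad \D p&=p\,(2v-1-2\ell^2),\\
\D\gamma&=-2m\gamma,& \D m&=-2m^2-2p\ell,& \D k&=2p\ell-2mk .
\end{aligned}
\end{equation}

The difficulty is visible in \eqref{table}. We want $m>0$, but the source
$-2p\ell$ in $\D m$ has the wrong sign wherever $p$ increases. We work instead
with the three quantities
\begin{equation}\label{JBE}
J=-A'=m-\rho A,\qquad B=\gamma'+A\gamma=\frac{(\rho\gamma)'}\rho,\qquad
E=B+\frac p2-m' .
\end{equation}
Theorem~\ref{thm1} states that $J$ and $A$ are positive. Roughly speaking, the
next lemma says that $B\ge0$ keeps $J$ positive, that $E>0$ keeps $B$
positive, and that no further quantity is needed to keep $E$ positive.

\begin{lem}\label{lemJBE}
One has
\begin{align}
B&=J'+(y+\ell)J+2\rho A^2-p,\label{BJ}\\
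E'+(A+2y+\rho)E&=(A+y)B+\rho^2A^2+J\,(1+v+y^2-J),\label{Ex}\\
\D J&=p\rho+A(2\rho A^2-p)-(4\rho A+2m)J,\label{DJ}\\
\D B&=(2J-4m-2\gamma)B+2\gamma E,\label{DB}\\
\D E&=(2\gamma-6m)E+2(J-k)B+p\big(m+\ell^2+v-\tfrac12\big).\label{DE}
\end{align}
\end{lem}

\begin{proof}
From $m=J+\rho A$ and $k=h-yA$, we get $m'=J'+\rho A^2-\rho J$ and
$k'=yJ-kA-p$. Inserting these in $B=m'+k'+A(m+k)$ gives \eqref{BJ}, and then
\begin{equation}\label{EJ}
E=\rho A^2-\frac p2+(A+y)J,\qquad J'=B-2E+(A+\rho+y)J .
\end{equation}
We differentiate the first relation, using $p'=p(A-\rho)$:
\[
E'=A\Big(\rho A^2-\frac p2\Big)+\rho\,\frac p2-2\rho AJ+(k-J)J+(A+y)J' .
\]
Eliminate $p/2$ and $J'$ with \eqref{EJ}. The coefficient of $E$ is
$-(A+2y+\rho)$, the coefficient of $J$ is
$(A+y)(2\rho+y)-2\rho A+k-J=1+v+y^2-J$, and the other terms are
$(A+y)B+\rho^2A^2$. This is \eqref{Ex}.

Equation \eqref{DJ} is $\D J=-(\D A)'-2mJ$. Next, by \eqref{rules} and
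\eqref{table},
\begin{equation}\label{Dgammax}
\D(\gamma')=-2m'\gamma-4m\gamma',\qquad
\D(A\gamma)=\gamma\,(p-2\rho A^2-2mA)+2J\gamma' .
\end{equation}
We add these, replace $\gamma'$ by $B-A\gamma$, and use $m-J=\rho A$. The
result is $\D B=(2J-4m)B+\gamma(p-2m')$, which is \eqref{DB}. Finally,
$\D(m')=-6mm'-2p\ell^2+2pm$, so that
\[
\D(E-B)=\D\Big(\frac p2-m'\Big)=-6m(E-B)+p\big(m+\ell^2+v-\tfrac12\big).
\]
Adding \eqref{DB} and using $\gamma-m=k$ gives \eqref{DE}.
\end{proof}

For the acceleration, we introduce a second group of quantities:
\begin{equation}\label{ZG}
Z=\gamma'+y\gamma,\qquad G=3y\gamma-(y+\ell)k-p .
\end{equation}
Proposition~\ref{propc} states that $\gamma$, $B$ and $Z$ are positive. As
$\dot X_u=c(X_u,t)$ and $\D c=0$, we have
\begin{equation}\label{accel}
\ddot X_u=\partial_tc+c\gamma=\gamma'+(y+\ell)\gamma
=Z+\ell\gamma=B+(y-\rho)\gamma ,
\end{equation}
where all the functions are evaluated at $(X_u(t),t)$.

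\begin{lem}\label{lemZG}
Let $\theta=2v-1-k-y^2=-2k-y(y+\ell)$. Then
\begin{align}
G&=2y\gamma+yJ-Ak,\label{G2}\\
G'+(2y+\ell)G&=3yZ-(\gamma+m)\theta,\label{Gx}\\
\D Z&=-(4\gamma+2m)Z+2\gamma G,\label{DZ}\\
\D G&=(2k-4m)G-6kZ+p\,(6m+2k+2v-1)+2y\gamma(\gamma+m).\label{DG}
\end{align}
\end{lem}

\begin{proof}
Equation \eqref{G2} follows from $yJ=y(\gamma-k)-vA$ and $Ak=\ell k+p-vA$.
Write $S=y+\ell$. By \eqref{alg} and \eqref{ZG},
\begin{equation}\label{subs}
S'=k-m,\qquad \gamma'=Z-y\gamma,\qquad k'=G-p-2y\gamma .
\end{equation}
Therefore
\[
G'=3yZ-SG+3k\gamma-(k-m)k+2Sy\gamma-y\,(3y\gamma-p).
\]
Since $3y\gamma-p=G+Sk$, the right hand side equals
$3yZ-(S+y)G+(2\gamma-k)(2k+Sy)$, which is \eqref{Gx}. Next, by \eqref{rules}
and \eqref{table},
\[
\D(y\gamma)=2p\gamma-2my\gamma-2k\gamma',\qquad
\D(Sk)=4pk+S\,(2p\ell-2mk)-2(k-m)k' .
\]
By \eqref{subs}, $m'=\gamma'-k'=Z-G+p+y\gamma$. Adding $\D(y\gamma)$ to the
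expression of $\D(\gamma')$ in \eqref{Dgammax} then gives \eqref{DZ}. Lastly,
$\D G=3\D(y\gamma)-\D(Sk)-\D p$ reads
\[
\D G=-2m(G+p)-6k\gamma'+2(k-m)k'+p\,(6\gamma-4k-2y\ell+1-2v).
\]
Using \eqref{subs} and $y\ell=1-2v-k$, we obtain \eqref{DG}.
\end{proof}

\section{Some Gaussian estimates}\label{sec:lem}

To apply the maximum principle, we need the signs of our quantities at small
times and at large distances. Let $\phi$ and $\Phi$ be the density and the
distribution function of a standard Gaussian variable $N$, and set
\begin{equation}
s=\sqrt{2t},\qquad \xi=\frac xs .
\end{equation}

\begin{lem}\label{lemr}
Define $r$ by $p(x,t)=s^{-1}\phi(\xi)\,e^{r(\xi,t)}$. Then $|r|\le t$ and, for
each $j\ge1$ and $T>0$, there is a constant $C$ such that
\begin{equation}\label{rbound}
|\partial_\xi^jr(\xi,t)|\le\frac{C\,t}{(1+|\xi|)^{j+2}}\qquad
\text{for $\xi\in\R$ and $0<t\le T$}.
\end{equation}
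\end{lem}

This lemma is proved in Appendix~\ref{app}. We also need an elementary
property of the Gaussian law.

\begin{lem}\label{lemy0}
The even function $y_0=\Phi(1-\Phi)/\phi$ satisfies $y_0'<0$ on $(0,\infty)$
and $y_0''(0)<0$.
\end{lem}

\begin{proof}
Let $w=\phi y_0'=\phi(1-2\Phi)+\xi\Phi(1-\Phi)$. Then
\[
w'=\Phi(1-\Phi)-2\phi^2,\qquad \frac{w''}\phi=1-2\Phi+4\xi\phi,\qquad
\Big(\frac{w''}\phi\Big)'=(2-4\xi^2)\phi .
\]
On $(0,\infty)$, the function $w''/\phi$ starts from $0$, increases, and then
decreases to $-1$. So $w'$ starts from $\frac14-\frac1\pi<0$, increases, and
then decreases to $0$: it is first negative and then positive. As
$w(0)=w(\infty)=0$, we get $w<0$ on $(0,\infty)$. Also,
$y_0''(0)=w'(0)/\phi(0)<0$.
\end{proof}

\begin{lem}\label{lembord}
\leavevmode
\begin{enumerate}
\item For each $T>0$, there exists $L$ such that $A,\gamma,J,B,E,Z,G$ and
$-\xi k$ are positive when $|\xi|\ge L$ and $0<t\le T$. Moreover,
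$y\sim s/|\xi|$ as $|\xi|\to\infty$, uniformly in $t\in(0,T]$.
\item As $t\to0$, uniformly in $\xi\in\R$, one has $s^2m\to1$, $s^2\gamma\to1$
and $sZ=\OO(1)$. Locally uniformly in $\xi$, one has $v\to\Phi$, $sp\to\phi$,
$k\to y_0'$ and $sk'\to y_0''$.
\item There exists $t_0>0$ such that $A,\gamma,J,B,E,G$ are positive on
$\R\times(0,t_0]$.
\end{enumerate}
\end{lem}

\begin{proof}
All the estimates below are uniform in $t\in(0,T]$. By Lemma~\ref{lemr},
\begin{equation}\label{lm}
s\ell=-\xi+\OO\Big(\frac t{(1+|\xi|)^3}\Big),\quad
s^2m=1+\OO\Big(\frac t{(1+|\xi|)^4}\Big),\quad
sm'=\OO\Big(\frac1{(1+|\xi|)^5}\Big).
\end{equation}
For $\xi\ge1$,
\[
\frac1{s\rho}=\frac h{sp}=\frac1\xi+\int_0^\infty\dd z\,e^{-\xi z}\,(e^{w}-1),
\qquad w=-\frac{z^2}2+r(\xi+z,t)-r(\xi,t).
\]
Here $w\le2T$. By \eqref{rbound}, $e^w-1=\OO(z^2+z\xi^{-3})$ and
$\partial_\xi^ie^w=\OO(z\xi^{-i-3})$ for $i\ge1$. The $j$-th derivative of the
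integral with respect to $\xi$ is therefore $\OO(\xi^{-j-3})$. The same
computation applies to $v/(sp)-1/|\xi|$ for $\xi\le-1$. Now $sp$ in both
tails, $h$ on the right and $v$ on the left decay faster than any power of
$|\xi|$, together with their derivatives in $\xi$. Hence, as $|\xi|\to\infty$,
\[
\frac ys\sim\frac1{|\xi|},\qquad k\sim-\frac1{\xi|\xi|},\qquad
sk'=\OO(|\xi|^{-3}),\qquad s^2\gamma\to1,\qquad s\gamma'=\OO(|\xi|^{-3}).
\]
As $\xi\to+\infty$, the expansion of $1/(s\rho)$ gives $sA\sim\xi^{-1}$ and
$s^2J\sim\xi^{-2}$. As $\xi\to-\infty$, the quantity $s\rho$ decays faster
than any power, so that $sA\sim|\xi|$ and $s^2J\to1$. In both tails, the
definitions \eqref{JBE} and \eqref{ZG} now give
\[
s^3B\sim sA,\qquad s^3E\sim sA,\qquad sZ\sim\frac1{|\xi|},\qquad
sG\sim\frac2{|\xi|}.
\]
This proves the first point.

Let now $t\to0$. By Lemma~\ref{lemr}, $v\to\Phi$, and so $y/s\to y_0$, locally
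uniformly in $\xi$ together with all derivatives in $\xi$. With the tail
estimates, this shows that $y/s$, $k$ and $sk'$ are bounded on
$\R\times(0,T]$. The second point then follows from \eqref{lm}. Furthermore,
locally uniformly,
\[
sA,\ s^3B,\ s^3E\ \to\ A_0:=\frac\phi{1-\Phi}-\xi,\qquad
s^2J\ \to\ J_0:=1-\frac\phi{1-\Phi}A_0 .
\]
These limits are positive, because $A_0=\EE[N-\xi\mid N>\xi]$ and
$J_0=\operatorname{Var}(N\mid N>\xi)$. By \eqref{ZG} and \eqref{G2},
\[
sG\ \to\ 3y_0+\xi y_0'-\phi=(2+J_0)\,y_0-A_0\,y_0' .
\]
The first expression is even, and the second is positive for $\xi\ge0$ by
Lemma~\ref{lemy0}. So this limit is positive everywhere. This proves the third
point for $|\xi|\le L$, and the first point covers $|\xi|\ge L$.
\end{proof}

\section{Velocity inequalities}\label{sec:ineq}

We repeatedly use the following fact. If a smooth function $W$ reaches its
minimum over $\R\times(0,t_1]$ at some point, then at that point
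\begin{equation}\label{touch}
W'=0\qquad\text{and}\qquad \D W\le0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm1}]
We show that $A,\gamma,J,B,E$ are positive everywhere. Notice first that, at
any given time,
\begin{equation}\label{Agamma}
J\ge0\text{ and }B\ge0\text{ on }\R\quad\Longrightarrow\quad
A>0\text{ and }\gamma>0\text{ on }\R .
\end{equation}
Indeed, $A$ is then non-increasing and $\rho\gamma$ is non-decreasing, while
both are positive for large $|x|$ by Lemma~\ref{lembord}.

Suppose that one of $J,B,E$ is not everywhere positive. By the first and third
points of Lemma~\ref{lembord} and by compactness, there is a first time
$t_1>0$ at which one of them vanishes somewhere. All three are non-negative on
$\R\times(0,t_1]$. Thus \eqref{Agamma} applies at time $t_1$, and
\eqref{touch} holds at any zero at that time. We rule out the three cases in
turn.
\begin{itemize}
\item If $J$ vanishes at some point, then $J'=0$ there, and \eqref{BJ} gives
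$2\rho A^2-p=B$. By \eqref{DJ}, $\D J=p\rho+AB>0$, a contradiction.
\item If $E$ vanishes at some point, then $E'=0$ there, and \eqref{Ex} gives
\[
J\,(J-1-v-y^2)=(A+y)B+\rho^2A^2>0 .
\]
As $J\ge0$, this forces $J>1$. It follows that $k=h-yA<1<J$ and that
$m=J+\rho A>1$. By \eqref{DE}, $\D E>0$, a contradiction.
\item If $B$ vanishes at some point, then \eqref{DB} gives $\D B=2\gamma E$,
which is positive by the previous case. This is again a contradiction.
\end{itemize}
So $J,B,E$ are positive at all times, and so are $A$ and $\gamma$ by
\eqref{Agamma}. Since $(\log h)''=-\rho A$ and $(\log p)''=-m=-\rho A-J$, this
proves \eqref{logconc}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propc}]
We have just seen that $\gamma$, $B$, $A$, $J$ and $m$ are positive, and it
remains to show that $Z>0$.

We start with small times. By Lemma~\ref{lembord}, we can choose $t_0$ such
that $G>0$ and $4\gamma+2m>1/t$ for $t\le t_0$. The function $W=tZ$ tends
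uniformly to $0$ as $t\to0$, and is positive for $|\xi|\ge L$. If it took a
non-positive value on $\R\times(0,t_0]$, it would reach a non-positive minimum
there. At that point, \eqref{DZ} would give
\[
\D W=-\Big(4\gamma+2m-\frac1t\Big)W+2t\gamma G>0,
\]
which contradicts \eqref{touch}. So $Z$ and $G$ are both positive for
$t\le t_0$.

Suppose now that $Z$ or $G$ is not everywhere positive. As before, there is a
first time $t_1$ at which one of them vanishes, and both are non-negative up
to that time.

Assume that $G$ vanishes at some point at time $t_1$, so that $G'=0$ there. By
\eqref{G2}, $Ak=2y\gamma+yJ$, and so $k>0$. By \eqref{Gx},
$3yZ=(\gamma+m)\theta$, and so $\theta\ge0$. The first expression of $\theta$
then shows that $2v-1>0$. The second one, with $(y+\ell)k=3y\gamma-p$, gives
\[
k\theta=-2k^2-3y^2\gamma+py<py,\qquad\text{whence}\qquad
6kZ=\frac{2(\gamma+m)k\theta}y<2p\,(2m+k).
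\]
Inserting this in \eqref{DG}, we find
\[
\D G>p\,(2m+2v-1)+2y\gamma(\gamma+m)>0,
\]
which contradicts \eqref{touch}. Hence $G>0$ at time $t_1$. At a zero of $Z$,
\eqref{DZ} would then give $\D Z=2\gamma G>0$, which is also impossible.
\end{proof}

\section{The median and the mode}\label{sec:median}

By Theorem~\ref{thm1} and \eqref{lm}, $\ell$ decreases strictly from $+\infty$
to $-\infty$, and its only zero is the mode of $M_t$. In view of
\eqref{accel}, we want to show that $\ell\ge0$ at the median.

We use the level $u=v(x,t)$ as a variable instead of $x$, as in the phase
plane methods of \cite{KPP37,FM81}. Let $I(u,t)=p(X_u(t),t)$, and write
$k(u,t)$, $m(u,t)$, etc.\ for the values of $k$, $m$, etc.\ at $(X_u(t),t)$.
Differentiating $\partial_tv=-cp$ in $x$ gives $\partial_tp+cp'=-\gamma p$.
With $\partial_u=p^{-1}\partial_x$, we obtain
\begin{equation}\label{phase}
\partial_uI=\ell,\qquad \partial_u^2I=-\frac mI,\qquad
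\partial_t\log I=-m-k,\qquad k=1-2u-u(1-u)\,\partial_u\log I .
\end{equation}
Since $|r|\le t$ in Lemma~\ref{lemr}, one has $X_u(t)/s\to\Phi^{-1}(u)$ as
$t\to0$, locally uniformly in $u$. For the same reason, uniformly in
$t\in(0,T]$,
\begin{equation}\label{quant}
\frac{X_u(t)}s\sim-\frac{X_{1-u}(t)}s\sim\sqrt{-2\log(1-u)}
\qquad\text{as $u\to1$}.
\end{equation}
This allows us to use Lemma~\ref{lembord} in the variable $u$.

\begin{proof}[Proof of Proposition~\ref{propskew}]
Call a time $t$ \emph{good} if there is no $u\in(\frac12,1)$ such that
\[
k(1-u,t)<0<k(u,t).
\]
By continuity, the set of good times is closed in $(0,\infty)$.

\medskip\noindent\emph{Step 1: if all the times in $(0,T]$ are good, then}
\[
\Delta(u,t):=\log\frac{I(u,t)}{I(1-u,t)}\ge0\qquad
\text{\emph{on }}[\tfrac12,1)\times(0,T].
\]
The function $\Delta$ vanishes at $u=\frac12$. It equals
$\log[y(1-u,t)/y(u,t)]$, so it tends to $0$ as $u\to1$, uniformly in $t$, by
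Lemma~\ref{lembord} and \eqref{quant}. It also tends to $0$ as $t\to0$,
locally uniformly in $u$, because $\phi$ is even. If $\Delta$ were negative
somewhere, it would thus reach a negative minimum at a point with
$\frac12<u<1$ and $0<t\le T$. We work at that point, omitting the
argument~$t$.

The condition $\partial_u\Delta=0$ means that $\partial_u\log I$ takes
opposite values at $u$ and $1-u$. By \eqref{phase}, $k(1-u)=-k(u)$. As $t$ is
good, $k(u)\le0$. Next, $\partial_u^2\log I=-m/I^2-(\partial_u\log I)^2$, so
the condition $\partial_u^2\Delta\ge0$ reads $m(u)\le e^{2\Delta}m(1-u)$. As
$m>0$ and $\Delta<0$, we get $m(u)<m(1-u)$. Therefore
\[
\partial_t\Delta=m(1-u)-m(u)-2k(u)>0,
\]
which is impossible at such a minimum. This proves the claim. In particular
$\partial_u\Delta(\frac12,t)\ge0$, that is,
\begin{equation}\label{lmed}
\ell(\tfrac12,t)\ge0\qquad\text{and}\qquad
k(\tfrac12,t)=-(y\ell)(\tfrac12,t)\le0\qquad\text{for $t\le T$}.
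\end{equation}

\medskip\noindent\emph{Step 2: if all the times in $(0,T]$ are good, then}
\begin{equation}\label{strict}
k(\cdot,T)<0\ \text{\emph{ on }}(\tfrac12,1),\qquad\text{\emph{and}}\qquad
k(\tfrac12,T)<0\ \text{\emph{ or }}\ \partial_uk(\tfrac12,T)<0 .
\end{equation}
Since $y\ell=1-2v-k$, the equation for $k$ in \eqref{table} can be written
\begin{equation}\label{Dk}
\D k+2\Big(m+\frac py\Big)k=-\frac{2p}y\,(2v-1)<0\qquad\text{for $x>\mu_t$}.
\end{equation}
In the region $x\ge\mu_t$, $0<t\le T$, we know that $k\le0$ on the boundary
$x=\mu_t$, that $k<0$ for $\xi\ge L$, and, by Lemmas~\ref{lemy0}
and~\ref{lembord}, that $\limsup_{t\to0}\sup_{x\ge\mu_t}k\le0$. If $k$ were
non-negative at a point with $x>\mu_t$, it would thus reach a non-negative
maximum at such a point. There $\D k\ge0$, which contradicts \eqref{Dk}. So
$k<0$ for $x>\mu_t$. If moreover $k=0$ at $(\mu_T,T)$, Hopf's boundary lemma
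\cite[Chapter~3]{PW67}, applied to \eqref{Dk} along the smooth curve
$x=\mu_t$, gives $k'<0$ at that point. This proves \eqref{strict}.

\medskip\noindent\emph{Step 3: all times are good.}
By Lemma~\ref{lembord}, $k$ and $\partial_uk=k'/p$ extend continuously to
$t=0$, with $k(u,0)=y_0'(\Phi^{-1}(u))$. By Lemma~\ref{lemy0}, \eqref{strict}
holds for $T=0$.

Assume that \eqref{strict} holds for some $T\ge0$. By continuity, there exists
$\delta>0$ such that, for $t$ close to $T$, the function $k(\cdot,t)$ is
either negative or decreasing on $[\frac12-\delta,\frac12+\delta]$. By
continuity and the first point of Lemma~\ref{lembord}, it is also negative on
$[\frac12+\delta,1)$ for $t$ close to $T$. All these times are good.

Let $T^*$ be the supremum of the $T$ such that all the times in $(0,T]$ are
good. The case $T=0$ shows that $T^*>0$. If $T^*$ were finite, it would be
good, \eqref{strict} would hold at $T^*$ by Step~2, and slightly larger times
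would be good as well. So $T^*=\infty$.

\medskip
Step~1 now gives $\Delta\ge0$ at all times, which is the first statement. By
\eqref{lmed}, the mode is at least $\mu_t$. For the mean we use the usual
argument (see \cite{vZ79}). The function $X_u+X_{1-u}-2\mu_t$ vanishes at
$u=\frac12$, and its derivative $1/I(u)-1/I(1-u)$ is non-positive for
$u\ge\frac12$. Its integral over $(\frac12,1)$, which is $\EE[M_t]-\mu_t$, is
therefore non-positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
For $u\le\frac12$, we have $\ell(u,t)\ge\ell(\frac12,t)\ge0$. Then
\eqref{accel} and Proposition~\ref{propc} give $\ddot X_u=Z+\ell\gamma>0$. By
Lemma~\ref{lemr}, $v=\Phi(\xi)+\OO(t)$, so that $\mu_t=\OO(t^{3/2})$ as
$t\to0$. As $\mu_t$ is convex, $\dot\mu_t\to0$ as $t\to0$. Similarly,
$\mu_t/t\to2$ implies that $\dot\mu_t\to2$ as $t\to\infty$.

For $u>\frac12$, we have $X_u(t)\sim\Phi^{-1}(u)\sqrt{2t}$ as $t\to0$. Thus
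$X_u(t)\to0$ and $X_u(t)/t\to+\infty$, which a convex function cannot do. As
$t\to\infty$, the convergence to the travelling wave holds locally in $C^2$ by
parabolic regularity. Along the level line, $\rho$, $y$ and $A$ therefore
converge to their values for $\omega$. For the wave, $A\ge0$ by passing to the
limit, so $\rho$ is non-decreasing and \eqref{wave} gives $\rho\le1$. The wave
equation reads $y+\rho-A=2$, so $y\ge1$. Since $\rho y=u<1$, we conclude that
$\rho<y$ in the limit. For $t$ large enough, \eqref{accel} then gives
$\ddot X_u=B+(y-\rho)\gamma>0$.
\end{proof}

\section{Proof of Proposition~\ref{propn}}\label{sec:n}

Let $M^{(n)}_t$ be the maximum of the $n$-ary process, and let
$h_n(x,t)=\PP(M^{(n)}_t>x)$. We first show that, for fixed $t>0$,
\begin{equation}\label{nh}
n\,h_n(\lambda t\sqrt n,t)\xrightarrow[n\to\infty]{}
\begin{cases}0&\text{if $\lambda>2$},\\ \infty&\text{if $0<\lambda<2$}.\end{cases}
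\end{equation}
The first case follows from the first moment bound
$h_n(x,t)\le e^{(n-1)t-x^2/(4t)}$ for $x>0$. For the second case, the function
$U(x,t)=n\,h_n(x/\sqrt n,t/n)$ solves
\[
\partial_tU=\partial_x^2U+1-\Big(1-\frac Un\Big)^n-\frac Un,\qquad
U(x,0)=n\mathbf 1_{\{x<0\}} .
\]
Fix $K>0$, and $\epsilon\in(0,1)$ such that $\lambda<2\sqrt{1-\epsilon}$. For
$n$ large enough, the reaction term is bounded below on $[0,K]$ by
$F(U)=(1-\epsilon)(1-e^{-U})(1-U/K)$. By comparison, $U\ge\underline U$, where
$\partial_t\underline U=\partial_x^2\underline U+F(\underline U)$ and
$\underline U(x,0)=K\mathbf 1_{\{x<0\}}$. As $F$ is positive on $(0,K)$ and
$\lambda<2\sqrt{F'(0)}$, the spreading theorem of \cite{AW78} gives
$\underline U(\lambda\tau,\tau)\to K$ as $\tau\to\infty$. The left hand side
of \eqref{nh} is $U(\lambda nt,nt)$ and $K$ is arbitrary, so \eqref{nh} holds.

By \eqref{nh}, the largest of $n$ independent copies of $M^{(n)}_t$, divided
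by $2\sqrt n$, converges in probability to $t$. Conditioning on the first
branching time, which is a standard exponential variable $\mathbf e$, we
deduce that
\begin{equation}
\frac{M^{(n)}_1}{2\sqrt n}\xrightarrow[n\to\infty]{}\max(1-\mathbf e,0)
\qquad\text{in law}.
\end{equation}
The limit has an atom of mass $e^{-1}$ at $0$, and the increasing density
$e^{x-1}$ on $(0,1)$. Consider the three intervals $[-0.1,0.1]$, $[0.2,0.4]$
and $[0.7,0.9]$, which have the same length. The middle one has strictly less
mass than each of the other two. The same is then true for the law of
$M^{(n)}_1/(2\sqrt n)$ when $n$ is large, and the density of this law cannot
be unimodal. \qed

\section{Conclusion}

We have shown that the Fisher-KPP front started from a step has a log-concave
slope at every time, and we have determined exactly which of its level lines
accelerate at all times. The results concern equation \eqref{FKPP} only. The
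identities of Section~\ref{sec:c} hold for any decreasing solution with values
in $(0,1)$, and the step enters through the estimates of
Section~\ref{sec:lem}. The quadratic reaction term is used everywhere, and
Proposition~\ref{propn} shows that some restriction on it is needed.

Two questions remain. We do not know for which offspring distributions the
maximum is log-concave at all times, and in particular whether this holds for
ternary branching. For $u>\frac12$, we expect $\ddot X_u$ to change sign
exactly once, but we have not proved it.

\appendix
\section{Appendix}\label{app}

\begin{proof}[Proof of Lemma~\ref{lemr}]
We first check that, for $j\ge1$ and $0<t\le T$,
\begin{equation}\label{vj}
|\partial_x^jv(x,t)|\le C\,t^{-j/2}e^{-x^2/(8t)} .
\end{equation}
Rescale the cylinder $[x-\sqrt t,x+\sqrt t]\times[t/2,t]$ to unit size. As
$0\le v\le1$, interior parabolic estimates bound all the derivatives of the
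rescaled solution on smaller cylinders, uniformly in $x$ and $t\le T$. The
equations $\partial_tv=v''-hv$ and $\partial_th=h''+vh$ can then be seen as
linear equations with uniformly smooth coefficients. Applying the interior
estimates again, $t^{j/2}|\partial_x^jv(x,t)|$ is at most a constant times the
smaller of $\sup v$ and $\sup h$ over the cylinder. By comparison,
$v\le\Phi(\xi)$ and $h\le e^t(1-\Phi(\xi))$, and \eqref{vj} follows.

Next, we use the Feynman-Kac formula conditioned on the endpoint of the path,
as in \cite{Bra83} or \cite[Section~2]{Bru23}. For $\delta>0$, the quotient
$[v(x+\delta,t)-v(x,t)]/\delta$ is a bounded solution of the heat equation
with the bounded potential $v(x+\delta,t)+v(x,t)-1$, and its initial value is
the uniform density on $(-\delta,0)$. Writing the Feynman-Kac formula for it
and letting $\delta\to0$, we obtain by dominated convergence
\begin{equation}
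e^{r(\xi,t)}=\EE\big[e^{V(\xi)}\big],\qquad
V(\xi)=t\int_0^1\dd\sigma\,
\big[2v(\sigma s\xi+b_{\sigma t},\sigma t)-1\big].
\end{equation}
Here $b$ is a Brownian bridge from $0$ to $0$ on $[0,t]$, with
$\operatorname{Var}(b_{\sigma t})=2t\sigma(1-\sigma)$. As $|V|\le t$, we have
$|r|\le t$.

By \eqref{vj}, for $j\ge1$,
\[
|\partial_\xi^jV|\le C\,t\int_0^1\dd\sigma\,\sigma^{j/2}e^{-Y_\sigma^2/4},
\qquad Y_\sigma=\frac{\sigma s\xi+b_{\sigma t}}{\sqrt{2\sigma t}} .
\]
In particular these derivatives are bounded, and we may differentiate under
the expectation. The variable $Y_\sigma$ is Gaussian, with mean
$\xi\sqrt\sigma$ and variance $1-\sigma$. A Gaussian integral shows that, for
$q\ge1$, the $L^q$ norm of $e^{-Y_\sigma^2/4}$ is at most
$e^{-\sigma\xi^2/(4+2q)}$. By Minkowski's inequality,
\begin{equation}\label{Vj}
\|\partial_\xi^jV\|_{L^q}\le
C\,t\int_0^1\dd\sigma\,\sigma^{j/2}e^{-\sigma\xi^2/(4+2q)}
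\le\frac{C_q\,t}{(1+|\xi|)^{j+2}} .
\end{equation}
Finally, $\partial_\xi^jr$ is a linear combination of products of terms of the
form $\EE\big[e^V\prod_i\partial_\xi^{j_i}V\big]/\EE\big[e^V\big]$, with all
$j_i\ge1$ and with $j$ derivatives in total in each product. H\"older's
inequality, \eqref{Vj} and $|V|\le T$ give \eqref{rbound}.
\end{proof}

\end{document}
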